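\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath,hyperref}

\def\Z{{\mathbb Z}}
\def\Qq{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{{\mathfrak H}}
\def\OO{{\mathcal O}}
\def\MM{{\mathcal M}}
\def\RR{{\mathcal R}}
\def\EE{{\mathcal E}}
\def\tp#1{{}^t\!#1}
\def\smat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title[A short proof of the Maass relations]
{A short proof of the Maass relations for generalized Cohen-Eisenstein
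series of degrees two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hayashida's Maass relations for the generalized
Cohen-Eisenstein series of degrees two and three, at every prime including $2$.
Each Fourier-Jacobi coefficient is generated by a theta series over an imaginary
quadratic field with coefficients of the form $h(\gcd(f,x))$, and the relations
come from the symmetry of this expression in $f$ and $x$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
\subsection{}
Cohen~\cite{Co} built an Eisenstein series of half-integral weight from special
values of quadratic $L$-functions, and Arakawa~\cite{Ar} extended it to higher
degree. Hayashida~\cite{H13} found relations of Maass type among the
Fourier-Jacobi coefficients of these series in degrees two and three. They are
half-integral weight counterparts of relations of Yamazaki~\cite{Ya,Ya2}, and
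they lead to a lifting from pairs of elliptic modular forms~\cite{H14}.

The proof in~\cite{H13} passes to Fourier-Jacobi coefficients of the
Siegel-Eisenstein series with $2\times2$ index and splits them into
Jacobi-Eisenstein series by M\"obius inversion. The index-shift maps are
evaluated on each summand by means of Yamazaki's double coset decomposition and
Saito's generalized Gauss sums~\cite{Sa}, with separate calculations at $p=2$.
The resulting divisor sums are then reassembled. The extension to arbitrary
degree in~\cite{H14} also computes with Jacobi-Eisenstein series and generalized
Gauss sums, and adds a commutation law with the Siegel $\Phi$-operator. We know
of no other proof.

Here we keep the passage to matrix index, but we do not split the coefficient.
An index of discriminant $D_0f^2$ with a diagonal entry $1$ is the norm form of
the order of conductor $f$ in $K=\Qq(\sqrt{D_0})$. The singular terms of the
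Fourier-Jacobi coefficient are indexed by vectors $\lambda$ of integers of $K$,
and they determine it. The coefficient at $\lambda$ is a Cohen number
$h(\gcd(f,x))$, where $x$ is the conductor of the ring generated by $\lambda$.
One side of the Maass relation applies a three-term operator to the variable
$x$, and the other side applies the same operator to $f$. The two agree by the
classical recursion for $h$. This calculation is the same for all primes, and
its exponential sums only count the roots of a quadratic polynomial modulo $p$.

\subsection{}
We now state the relations. Throughout, $n\in\{1,2\}$ and $k>n+3$ is an even
integer. This is the range in which the series below converges, and it is the
range of \cite[Proposition~3.3]{H13}. Let $A_d(T)$ be the Fourier coefficients of
the Siegel-Eisenstein series $E_k^{(d)}(Z)=\sum_{(C,D)}\det(CZ+D)^{-k}$ of degree
$d$. The generalized Cohen-Eisenstein series of degree $n+1$ is
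\begin{equation}\label{eq:H}
 \mathcal H^{(n+1)}_{k-\frac12}(Z)=
 \sum_{R\in\Z^{n+1}/2\Z^{n+1}}\ \sum_{N\in\Sym^*_{n+1}}
 A_{n+2}\!\begin{pmatrix}N&R/2\\ \tp R/2&1\end{pmatrix}
 e\big((4N-R\,\tp R)Z\big).
\end{equation}
It is the image of the first Fourier-Jacobi coefficient of $E_k^{(n+2)}$ under
Ibukiyama's isomorphism~\cite{Ib}. Write
\[
 \mathcal H^{(n+1)}_{k-\frac12}\begin{pmatrix}\tau&z\\ \tp z&\omega\end{pmatrix}
 =\sum_{m\ge0}e^{(n)}_{k,m}(\tau,z)\,e(m\omega)
 \qquad(\tau\in\HH_n,\ \omega\in\HH_1).
\]
Only integers $m\equiv0,3\bmod4$ occur, and $e^{(n)}_{k,m}$ means $0$ for every
other rational number $m$. For a prime $p$ put
\[
 (e^{(n)}_{k,m}|S^{(n)}_p)(\tau,z)=e^{(n)}_{k,mp^2}(\tau,z)
 +\Big(\frac{-m}p\Big)p^{k-2}e^{(n)}_{k,m}(\tau,pz)
 +p^{2k-3}e^{(n)}_{k,m/p^2}(\tau,p^2z).
\]
The index-shift maps $V^{(1)}_p$, $V^{(2)}_{1,p}$, $V^{(2)}_{2,p}$ on forms of
positive index are recalled in \S\ref{ss:shift}. The following are Theorems~1.1
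and~1.4 of~\cite{H13}. In both, $m$ is any positive integer with
$m\equiv0,3\bmod4$.

\begin{theorem}[Hayashida]\label{thm:2}
For every prime $p$,
\[
 e^{(1)}_{k,m}|V^{(1)}_p=e^{(1)}_{k,m}|S^{(1)}_p .
\]
\end{theorem}

\begin{theorem}[Hayashida]\label{thm:3}
For every prime $p$,
\begin{align*}
 (e^{(2)}_{k,m}|V^{(2)}_{1,p})(\tau,z)
 &=p(p^{2k-5}+1)\,e^{(2)}_{k,m}(\tau,pz)+(e^{(2)}_{k,m}|S^{(2)}_p)(\tau,z),\\
 (e^{(2)}_{k,m}|V^{(2)}_{2,p})(\tau,z)
 &=(p^{2k-4}-p^{2k-6})\,e^{(2)}_{k,m}(\tau,pz)
   +(p^{2k-5}+1)(e^{(2)}_{k,m}|S^{(2)}_p)(\tau,z).
\end{align*}
\end{theorem}

From \cite{H13} we take definitions only. Apart from elementary facts on the
modular and Jacobi groups, we quote three classical results, stated as (I), (II),
(III) below: a list of Hecke cosets, the theta transformation formula, and the
Fourier coefficients of $E_k^{(2)}$.

\vspace{0.3cm}
\noindent\textit{Remark 1.1}

The passage to matrix index is Hayashida's idea. Proposition~\ref{prop:iota} is
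the case we need of \cite[Proposition~4.4]{H13}; our proof avoids the evaluation
of the theta multiplier. Proposition~\ref{prop:eis} is a form of B\"ocherer's
theorem \cite[Satz~7]{Bo}, and we prove it directly. Checking a Hecke relation
between Eisenstein series on constant terms is an old method; see \cite{Sc} for
its use with the Weil representation. Hecke cosets are indexed by lattices in the
work of Hafner and Walling~\cite{HW}. What we add is the use of the closed form
$h(\gcd(f,x))$, its symmetry (Lemma~\ref{lem:sym}), and the calculation on
singular terms (Proposition~\ref{prop:table}).

\vspace{0.3cm}
\noindent\textit{Remark 1.2}

Tanigawa~\cite[\S5]{Ta} used local densities to prove the relation of
Theorem~\ref{thm:2} for Siegel-Eisenstein series of half-integral weight, at
primes not dividing the level. Heim~\cite{He} treated the classical Maass
relation as a symmetry between two actions of one Hecke operator.
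Lemma~\ref{lem:sym} is an elementary symmetry of the same kind.

\vspace{0.3cm}
Sect.~2 fixes the definitions. In Sect.~3 we find the singular terms and prove
their symmetry. Sect.~4 compares integer and matrix index, and Sect.~5 computes
the action of the index-shift maps. Both theorems are deduced in Sect.~6.

\section{Notation and definitions}

$\Z^{(a,b)}$ : the integral $a\times b$ matrices; $\Z^n=\Z^{(n,1)}$, and likewise
for other rings

$\Sym_n^*$ : the half-integral symmetric matrices of size $n$

$A[B]=\tp BAB$, \quad $e(A)=\exp(2\pi\sqrt{-1}\,\mathrm{tr}A)$

$\HH_n$ : the Siegel upper half space

$\Gamma_n=\mathrm{Sp}_n(\Z)$, with subgroups $\Gamma^{(n)}_\infty$ (where $C=0$)
and $\Gamma^{(n)}_0(4)$ (where $C\equiv0\bmod4$)

$p$ : a fixed prime

$D_0$ : a fixed negative fundamental discriminant

$\chi(x)=\big(\frac{D_0x^2}p\big)$ : the Kronecker symbol, for $x\in\Z$

$K=\Qq(\sqrt{D_0})$, with norm $\Nm$ and trace $\Tr$

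$\OO=\Z+\Z\eta$ : the ring of integers of $K$, where $\eta=(D_0+\sqrt{D_0})/2$

\smallskip
Every $m$ in the theorems equals $|D_0|f^2$ for a unique $D_0$ and a unique
positive integer $f$. The number $m/p^2$ is an integer $\equiv0,3\bmod 4$ exactly
when $p\mid f$.

\subsection{Hecke cosets}\label{ss:cosets}
For $1\le\alpha\le n$, for $D\in\GL_n(\Qq)$ and for rational symmetric $B$, put
\[
 t_\alpha=\diag(p^{-1}1_\alpha,1_{n-\alpha},p1_\alpha,1_{n-\alpha}),\qquad
 g(D,B)=\begin{pmatrix}\tp D^{-1}&0\\0&D\end{pmatrix}
        \begin{pmatrix}1_n&B\\0&1_n\end{pmatrix}.
\]
A lattice $\Lambda$ with $p\Z^{(1,n)}\subset\Lambda\subset p^{-1}\Z^{(1,n)}$ is
spanned by the rows of a matrix
\[
 D=\diag(p^{-1}1_a,1_b,p1_c)\,U,\qquad U\in\GL_n(\Z),\quad a+b+c=n.
\]
We call $(a,b,c)$ the type of $\Lambda$. We fix one $U$ for each $\Lambda$, with
$U=1_n$ for $\Lambda=\Z^{(1,n)}$. Let $\RR_\alpha$ consist of the matrices
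$g(D,B)$, where $\Lambda$ runs over these lattices and
\[
 B=\begin{pmatrix}0_a&0&0\\0&p^{-1}X_1&X_2\\0&\tp X_2&X_3\end{pmatrix}[U].
\]
Here $X_1=\tp X_1\in\Z^{(b,b)}$ runs modulo $p$ and has rank $\alpha-a-c$ modulo
$p$, $X_2\in\Z^{(b,c)}$ runs modulo $p$, and $X_3=\tp X_3\in\Z^{(c,c)}$ runs
modulo $p^2$. The following is standard (\cite[Chapter~3]{An},
\cite[Lemma~3.2]{Zh}; we have divided the matrices by $p$).

\smallskip
(I) \emph{For any choice of the residues, $\RR_\alpha$ is a set of representatives
of $\Gamma_n\backslash\Gamma_nt_\alpha\Gamma_n$. For odd $p$ it is also one of
$\Gamma^{(n)}_0(4)\backslash\Gamma^{(n)}_0(4)t_\alpha\Gamma^{(n)}_0(4)$.}

\subsection{Jacobi forms of matrix index}\label{ss:jacobi}
Let $\phi(\tau,z,w)$ be holomorphic on $\HH_n\times\C^n\times\C^n$. For
$g=\smat{*}{*}{C}{D}\in\mathrm{Sp}_n(\R)$, with $J=C\tau+D$, and for
$u,v\in\Z^n$, put
\begin{align*}
 \phi|g&=\det(J)^{-k}\,e\big(-\tfrac{|D_0|}4(J^{-1}C)[z]-(J^{-1}C)[w]\big)\,
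   \phi(g\tau,\tp J^{-1}z,\tp J^{-1}w),\\
 \phi|[u,v]&=e(\tau[u]+2\,\tp uw)\,\phi(\tau,z,w+\tau u+v).
\end{align*}
These are the usual actions of weight $k$ and index $\diag(|D_0|/4,1)$. They
satisfy
\begin{equation}\label{eq:comm}
 \phi|[u,v]|g=\phi|g|[u',v']\quad\text{if }(\tp u',\tp v')=(\tp u,\tp v)g
 \text{ and both pairs are integral.}
\end{equation}
We call $\phi$ \emph{elliptic} if it is fixed by all $[u,v]$. If $\phi$ is fixed
by the $[u,v]$ with $u,v\in p\Z^n$, then
\[
 \phi|\Pi=p^{-2n}\sum_{u,v\in\Z^n/p\Z^n}\phi|[u,v]
\]
is elliptic. By \eqref{eq:comm}, $\Pi$ commutes with $\Gamma_n$. It also follows
that $\Pi$ can be applied to $\phi|g$ when $\phi$ is elliptic and
$g\in\Gamma_nt_\alpha\Gamma_n$, because $pg^{-1}$ is integral. For elliptic $\phi$
we put
\[
 \phi|T_\alpha=\sum_{g\in\RR_\alpha}\phi|g|\Pi .
\]

An elliptic function has a unique theta decomposition
\[
 \phi=\sum_{\rho\in\Z^n/2\Z^n}\phi_\rho(\tau,z)\,\theta_\rho(\tau,w),\qquad
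 \theta_\rho(\tau,w)=\sum_{R\in\rho+2\Z^n}e(\tfrac14\tau[R]+\tp Rw),
\]
and we define $\iota(\phi)(\tau,z)=\sum_\rho\phi_\rho(4\tau,4z)$.

For $m=|D_0|f^2$ choose $\MM_f=\smat{l}{r/2}{r/2}{1}\in\Sym_2^*$ with $4l-r^2=m$.
Let $e_{\MM_f}(\tau,z_1,z_2)$ be the Fourier-Jacobi coefficient of $E_k^{(n+2)}$
of index $\MM_f$, where $z_1,z_2\in\C^n$. Define $\psi_f$ by
\begin{equation}\label{eq:coord}
 \psi_f(\tau,z,w)=e_{\MM_f}(\tau,z_1,z_2),\qquad z=fz_1,\quad w=z_2+\tfrac r2z_1 .
\end{equation}
This substitution completes the square and turns the index $\MM_f$ into
$\diag(|D_0|/4,1)$. So all the $\psi_f$ are elliptic and are fixed by the same
action of $\Gamma_n$. A term $e(N\tau)e(\tp R_1z_1+\tp R_2z_2)$ of $e_{\MM_f}$,
with $R_2$ in a fixed set of representatives modulo $2$, gives the term
$e((4N-R_2\tp R_2)\tau)\,e({}^t(4R_1-2rR_2)z/f)$ of $\iota(\psi_f)$. Comparison
with \eqref{eq:H} yields
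\begin{equation}\label{eq:iota}
 e^{(n)}_{k,m}(\tau,z)=\iota(\psi_f)(\tau,fz).
\end{equation}

\subsection{Index-shift maps}\label{ss:shift}
We recall the definitions of \cite[\S\S2.7, 4.6, 4.7]{H13}. Put
$j(\gamma,\tau)=\theta_0(\gamma\tau,0)/\theta_0(\tau,0)$ for
$\gamma\in\Gamma^{(n)}_0(4)$.

For odd $p$, the map $\tilde V_{\alpha,n-\alpha}(p^2)$ is given by the double coset
of $(pt_\alpha,p^{\alpha/2})$ with respect to the group of pairs
$(\gamma,j(\gamma,\tau))$. With the representatives (I), the definition reads
\begin{equation}\label{eq:odd}
\begin{split}
 &(e^{(n)}_{k,m}|\tilde V_{\alpha,n-\alpha}(p^2))(\tau,z)\\
 &\qquad=p^{n(k-n-\frac32)}\sum_{g=g(D,B)\in\RR_\alpha}
 j_g^{\,1-2k}\,e^{(n)}_{k,m}(g\tau,p\,\tp D^{-1}z).
\end{split}
\end{equation}
Here $j_g=p^{\alpha/2}j(\gamma_1,t_\alpha\gamma_2\tau)\,j(\gamma_2,\tau)$ if
$g=\gamma_1t_\alpha\gamma_2$ with $\gamma_1,\gamma_2\in\Gamma^{(n)}_0(4)$. We shall
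see in Sect.~\ref{s:iota} that $j_g$ depends only on $g$.

For $p=2$ the map is defined through matrix index, by
\begin{equation}\label{eq:even}
 (e^{(n)}_{k,m}|\tilde V_{\alpha,n-\alpha}(p^2))(\tau,z)
 =p^{n(k-n-\frac32)+\frac\alpha2}\,\iota(\psi_f|T_\alpha)(\tau,pfz).
\end{equation}
In \cite{H13} the right side is written as
\[
 p^{k(2n+1)-n(n+\frac72)+\frac\alpha2}\,
 \iota_{\MM_{pf}}(e_{\MM_f}|V_{\alpha,n-\alpha}(p^2)),\qquad
 \MM_{pf}=\MM_f[\diag(p,1)].
\]
The map $V_{\alpha,n-\alpha}(p^2)$ there sums over the matrices $pg$ and over
$[u,v]$ modulo $p$, replaces $z_1$ by $pz_1$, and carries a factor $p^{-k}$. So in
the coordinates \eqref{eq:coord} of $\MM_{pf}$, the form
$e_{\MM_f}|V_{\alpha,n-\alpha}(p^2)$ is $p^{2n-(n+1)k}\psi_f|T_\alpha$, and
$\iota_{\MM_{pf}}$ is $\phi\mapsto\iota(\phi)(\tau,pfz)$. This gives
\eqref{eq:even}.

Finally, for every $p$,
\begin{equation}\label{eq:V}
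 V^{(1)}_p=\tilde V_{1,0}(p^2),\qquad
 V^{(2)}_{1,p}=p^{\frac72-k}\,\tilde V_{1,1}(p^2),\qquad
 V^{(2)}_{2,p}=\tilde V_{2,0}(p^2).
\end{equation}

\section{Singular terms of Fourier-Jacobi coefficients with matrix index}

For $\lambda=y+\frac12\sqrt{D_0}\,x\in K^n$ with $x,y\in\Qq^n$, let
$\cont(\lambda)\ge0$ be the generator of $\sum_i\Z x_i$. Let
$Q(\lambda)=y\,\tp y+\frac{|D_0|}4x\,\tp x$ be the Gram matrix of $\lambda$, so
that $Q(\lambda)[v]=\Nm(\tp v\lambda)$ for $v\in\Qq^n$. It is half-integral if
$\lambda\in\OO^n$. The functions
\[
 \varepsilon_\lambda(\tau,z,w)
 =e(Q(\lambda)\tau)\,e\big(\tfrac{|D_0|}2\,\tp xz+2\,\tp yw\big)
\]
have distinct frequencies in $(z,w)$, and they satisfy
\begin{equation}\label{eq:rules}
 \varepsilon_{D\lambda}|g(D,B)=\det(D)^{-k}e(Q(\lambda)B)\,\varepsilon_\lambda,
 \qquad
 \varepsilon_\lambda|[u,v]=e(\tp v\Tr\lambda)\,\varepsilon_{\lambda+u}.
\end{equation}
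Functions of an integer variable are always extended by zero to non-integral
arguments. For a bounded function $F$ on $\Z_{\ge0}$ put
\begin{align*}
 \Theta(F)&=\sum_{\lambda\in\OO^n}F(\cont\lambda)\,\varepsilon_\lambda,\\
 (SF)(x)&=F(px)+\chi(x)p^{k-2}F(x)+p^{2k-3}F(x/p)\qquad(x\in\Z_{\ge0}).
\end{align*}

\begin{lemma}\label{lem:inv}
The series $\Theta(F)$ is elliptic and $\Gamma^{(n)}_\infty$-invariant.
Conversely, suppose that $\sum_{\lambda\in p^{-1}\OO^n}c(\lambda)\varepsilon_\lambda$
has bounded coefficients and these two properties. Then it equals $\Theta(F)$,
where $F(x)=c({}^t(x\eta,0,\dots,0))$.
\end{lemma}
\begin{proof}
By \eqref{eq:rules}, invariance under the $g(1_n,B)$ with integral $B$ and under
the $[0,v]$ means that $Q(\lambda)\in\Sym_n^*$ and $\Tr\lambda\in\Z^n$ whenever
$c(\lambda)\ne0$. This says that $\lambda\in\OO^n$. The remaining invariances mean
that $c(U\lambda+u)=c(\lambda)$ for $U\in\GL_n(\Z)$ and $u\in\Z^n$. These
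substitutions preserve $\cont$, and they carry any $\lambda\in\OO^n$ to
${}^t(\cont(\lambda)\eta,0,\dots,0)$.
\end{proof}

For $f\ge1$ put $h(f)=A_2(\MM_f)$. Up to a factor depending only on $k$, this is
Cohen's number $H(k-1,|D_0|f^2)$. Hence we have the following formula
(\cite{Co}, \cite[\S2 and \S6]{EZ}), where $\sigma_s(t)=\sum_{d\mid t}d^s$.

\smallskip
(III) \quad
$\displaystyle h(f)=h(1)\sum_{d\mid f}\mu(d)\Big(\frac{D_0}d\Big)d^{k-2}
\sigma_{2k-3}(f/d).$
\smallskip

For $x\in\Z_{\ge0}$ put $h_f(x)=h(\gcd(f,x))$. If $p\nmid f$, both $h_{f/p}$ and
$\psi_{f/p}$ mean $0$.

\begin{lemma}\label{lem:sym}
We have $Sh_f=h_{pf}+\chi(f)p^{k-2}h_f+p^{2k-3}h_{f/p}$.
\end{lemma}
\begin{proof}
For $p\nmid d_0$, formula (III) gives
\[
 \sum_{i\ge0}h(p^id_0)Y^i=h(d_0)\frac{1-\chi(1)p^{k-2}Y}{(1-Y)(1-p^{2k-3}Y)} .
\]
Clearing the denominator, we find for all $d\ge1$ that
\begin{equation}\label{eq:rec}
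 h(pd)+\chi(d)p^{k-2}h(d)+p^{2k-3}h(d/p)=(1+p^{2k-3})\,h(d).
\end{equation}
Now evaluate the asserted identity at $x$, and put $d=\gcd(f,x)$. If
$\ord_px=\ord_pf$, its two sides agree term by term. If $\ord_px<\ord_pf$, it is
\eqref{eq:rec}. If $\ord_px>\ord_pf$, which includes $x=0$, it is \eqref{eq:rec}
with the sides exchanged.
\end{proof}

For a $\Gamma^{(n)}_\infty$-invariant function $\phi$ we write
$\EE(\phi)=\sum_{\gamma\in\Gamma^{(n)}_\infty\backslash\Gamma_n}\phi|\gamma$.
Recall that, in any degree, taking the row space of $(C\ D)$ identifies
$\Gamma^{(n)}_\infty\backslash\Gamma_n$ with the set of Lagrangian subspaces of
$\Qq^{(1,2n)}$.

\begin{prop}\label{prop:eis}
We have $\psi_f=\EE(\Theta(h_f))$, and the sum over $\gamma$ converges absolutely.
\end{prop}
\begin{proof}
The terms of $E_k^{(n+2)}(Z)$ are indexed by Lagrangian subspaces $L$. Write the
vectors of $L$ as $(c_1,c_2,d_1,d_2)$, with blocks of length $n,2,n,2$. Let $C_2$
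consist of the last two columns of $C$, and let $\omega\in\HH_2$ be the lower
right block of $Z$. The series converges absolutely and locally uniformly. So we
may regroup it and take Fourier coefficients in $\omega$ group by group, and the
resulting sums converge absolutely.

Suppose that $C_2v=0$ for a real vector $v\ne0$. Then the term and all its
integral translates in $\omega$ are invariant under
$\omega\mapsto\omega+t\,v\,\tp v$ for $t\in\R$. Their sum therefore has no Fourier
coefficient of positive definite index. Hence only the terms with $\rank C_2=2$
matter.

For such a term put
\[
 L'=\{(c_1,d_1)\mid(c_1,0,d_1,d_2)\in L\text{ for some }d_2\}.
\]
The vectors of $L$ with $c_2=0$ form a space of dimension $n$. A vector
$(0,0,0,d_2)\in L$ is orthogonal to $L$, hence zero. So $L'$ is a Lagrangian
subspace of $\Qq^{(1,2n)}$. The map $L\mapsto L'$ commutes with
$\Gamma_n\subset\Gamma_{n+2}$, and $L'=\{c_1=0\}$ exactly when $\rank C=2$. Thus
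the terms with $\rank C_2=2$ add up to
$\sum_{\gamma\in\Gamma^{(n)}_\infty\backslash\Gamma_n}G|_k\gamma$, where $G$ is the
sum of the terms with $\rank C=\rank C_2=2$. It remains to show that the $\MM_f$-th
coefficient of $G$ is $\Theta(h_f)$.

Group the terms of $G$ by the row space of $C$. It is the row space of $\tp X$ for
a primitive $X\in\Z^{(n+2,2)}$ with nonsingular lower $2\times2$ block, and $X$ is
unique modulo $\GL_2(\Z)$. If $\tp X=(0\ 1_2)$, then $L$ contains all
$(0,0,d_1,0)$, and the group is the part $\det C\neq0$ of $E_k^{(2)}(\omega)$. A
substitution $Z\mapsto Z[U]$ with $U=(*\ X)\in\GL_{n+2}(\Z)$ shows that in general
the group is the same function of $Z[X]$. By the second paragraph, applied in
degree two, this function has the coefficient $A_2(T)$ at every $T>0$. Hence the
part of $G$ of index $\MM_f$ is
\[
 \sum A_2(T)\,e(\widetilde TZ),\qquad\widetilde T=XT\,\tp X .
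\]
Here $\widetilde T$ runs once over the matrices of rank two in $\Sym^*_{n+2}$ with
lower right block $\MM_f$, and $T$ is the form which $\widetilde T$ induces on
$\Z^{n+2}$ modulo its radical.

Now $\MM_f$ is the Gram matrix of the basis $\eta_f=(r+f\sqrt{D_0})/2$, $1$ of $K$.
A rational symmetric matrix of rank two with this lower right block is therefore
the Gram matrix of $(\lambda_1,\dots,\lambda_n,\eta_f,1)$ for a unique
$\lambda\in K^n$. It is half-integral if and only if $\lambda\in\OO^n$, since
$\Nm\lambda_i$ is a diagonal entry and $\frac12\Tr\lambda_i$ is an entry. In that
case $T$ is the norm form of
\[
 \Z\lambda_1+\dots+\Z\lambda_n+\Z\eta_f+\Z=\Z+\Z\,d\eta,\qquad
 d=\gcd(f,\cont\lambda).
\]
So $T$ is equivalent to $\MM_d$, and $A_2(T)=h_f(\cont\lambda)$. Finally,
$e(\widetilde TZ)=\varepsilon_\lambda\,e(\MM_f\omega)$ in the coordinates
\eqref{eq:coord}.
\end{proof}

\section{Comparison of integer index and matrix index}\label{s:iota}

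For a function $\theta(\tau,w)$, and $g$, $J$ as in \S\ref{ss:jacobi}, put
$\theta\|g=e(-(J^{-1}C)[w])\,\theta(g\tau,\tp J^{-1}w)$. This is the action of
weight $0$ and index $1$, and it also satisfies \eqref{eq:comm}. We use the theta
transformation formula (\cite[Chapter~II, \S5]{Mu}, \cite[Chapter~1]{An}).

\smallskip
(II) \emph{For $\gamma=\smat{*}{*}{C}{D}\in\Gamma^{(n)}_0(4)$ one has
$\theta_0\|\gamma=j(\gamma,\tau)\,\theta_0$ and
$j(\gamma,\tau)^4=\det(C\tau+D)^2$.}

\begin{prop}\label{prop:iota}
Formula \eqref{eq:even} holds for every prime $p$.
\end{prop}
\begin{proof}
We may assume that $p$ is odd. Let $g=g(D,B)$ be $t_\alpha$ or an element of
$\RR_\alpha$. The matrices $pD$, $pD^{-1}$ and $pB$ are integral, so we can put
\[
 W(g)=p^{-n}\sum_{\substack{R\in\Z^n/p\Z^n\\ DR\in\Z^n}}e(B[R]).
\]
Clearly $W(t_\alpha)=1$, and no other value will be needed. With $g'=g(D,4B)$ we
have
\begin{align*}
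 \theta_0\|g&=\sum_{DR\in\Z^n}e(B[R])\,e(\tau[R]+2\,\tp Rw),\\
 \theta_\rho\|g'&=\sum_{DR\in\rho+2\Z^n}e(B[R])\,e(\tfrac14\tau[R]+\tp Rw),
\end{align*}
where $R\in p^{-1}\Z^n$. Apply $\Pi$. The average over $v$ removes the terms with
$R\notin\Z^n$. The average over $u$ replaces the coefficient at $R$ by the mean of
the coefficients at $R+u$ in the first series, and at $R+2u$ in the second. Both
run over all classes modulo $p$. Therefore
\begin{equation}\label{eq:theta}
 (\theta_0\|g)|\Pi=W(g)\,\theta_0,\qquad
 (\theta_\rho\|g')|\Pi=W(g)\,\theta_{\rho'},
\end{equation}
where $\rho\mapsto\rho'$ is the permutation given by $pD\rho'\equiv\rho\bmod2$.

Write $g=\gamma_1t_\alpha\gamma_2$ with $\gamma_i\in\Gamma^{(n)}_0(4)$. Since $\Pi$
commutes with $\gamma_2$ and $W(t_\alpha)=1$, (II) gives
$(\theta_0\|g)|\Pi=j(\gamma_1,t_\alpha\gamma_2\tau)j(\gamma_2,\tau)\,\theta_0$.
Hence $j_g=p^{\alpha/2}W(g)$. By (II) we also have $j_g^4=\det(D)^2$. As $k$ is
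even, it follows that
\[
 j_g^{\,1-2k}=p^{\alpha/2}\,W(g)\det(D)^{-k}.
\]
On the other hand $g'(4\tau)=4(g\tau)$, so the second formula in \eqref{eq:theta}
gives
\[
 \iota(\psi_f|g'|\Pi)(\tau,z)
 =W(g)\det(D)^{-k}\,\iota(\psi_f)(g\tau,\tp D^{-1}z).
\]
By (I), the matrices $g'$ for $g\in\RR_\alpha$ again represent
$\Gamma_n\backslash\Gamma_nt_\alpha\Gamma_n$. Sum over $g$ and replace $z$ by
$pfz$. In view of \eqref{eq:iota}, the right sides of \eqref{eq:odd} and
\eqref{eq:even} are equal.
\end{proof}

\section{Action of the index-shift maps on singular terms}

\begin{lemma}\label{lem:comm}
If $\phi$ is elliptic and $\Gamma^{(n)}_\infty$-invariant, then so is
$\phi|T_\alpha$. If moreover $\EE(\phi)$ converges absolutely, then
$\EE(\phi)|T_\alpha=\EE(\phi|T_\alpha)$.
\end{lemma}
\begin{proof}
Let $\Delta=\Gamma_nt_\alpha\Gamma_n$, and let $\Delta_\infty$ be its subset where
$C=0$. By (I), $\RR_\alpha$ represents
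$\Gamma^{(n)}_\infty\backslash\Delta_\infty$. Right multiplication by
$\Gamma^{(n)}_\infty$ permutes these cosets, which proves the first claim.

Let $\gamma$ run over representatives of $\Gamma^{(n)}_\infty\backslash\Gamma_n$,
and let $g$ run over $\RR_\alpha$. The products $\gamma g$ represent
$\Gamma^{(n)}_\infty\backslash\Delta$. So do the products $g\gamma$, because
sorting by the row space of $(C\ D)$ gives
$\Delta=\bigsqcup_\gamma\Delta_\infty\gamma$. Hence
$\sum\phi|\gamma g=\sum\phi|g\gamma$. Now apply $\Pi$, which commutes with each
$\gamma$.
\end{proof}

\begin{prop}\label{prop:table}
For every bounded function $F$ on $\Z_{\ge0}$,
\[
 \kappa\,\Theta(F)|T_\alpha=\Theta(\beta_0F+\beta_1SF),
\]
where the constants are as follows.
\[
\begin{array}{|c||c|c|c|}\hline
 (n,\alpha)&\kappa&\beta_0&\beta_1\\ \hline\hline
 (1,1)&p^{k-2}&0&1\\ \hline
 (2,1)&p^{k-3}&p^{2k-4}+p&1\\ \hline
 (2,2)&p^{2k-6}&p^{2k-4}-p^{2k-6}&p^{2k-5}+1\\ \hline
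\end{array}
\]
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:inv} and~\ref{lem:comm}, it is enough to find the coefficient
of $\varepsilon_\lambda$ in $\Theta(F)|T_\alpha$ for
$\lambda={}^t(x\eta,0,\dots,0)$ with $x\in\Z_{\ge0}$. By \eqref{eq:rules} it is
\[
 \sum_{g(D,B)\in\RR_\alpha}\det(D)^{-k}\,F(\cont D\lambda)\;p^{-n}
 \sum_{\substack{u\in\Z^n/p\Z^n\\ D(\lambda+u)\in\OO^n}}e(Q(\lambda+u)B).
\]

Fix a lattice $\Lambda$ of type $(a,b,c)$. Then $\cont D\lambda=sx$, where
$s\in\{p^{-1},1,p\}$ generates the projection of $\Lambda$ to the first
coordinate. We have $U(\lambda+u)=\xi\eta+Uu$, where $\xi$ is $x$ times the first
column of $U$. The condition $D(\lambda+u)\in\OO^n$ says that $p$ divides the
first $a$ entries of $\xi$ and of $Uu$. The condition on $\xi$ can be dropped,
since $F(sx)=0$ when it fails. The condition on $Uu$ gives a factor $p^{-a}$.
Since $Q(\xi\eta+Uu)$ is half-integral, the exponential does not depend on $X_2$
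and $X_3$, and these give a factor $p^{c(b+c+1)}$. So $\Lambda$ contributes
\begin{equation}\label{eq:contr}
 p^{k(a-c)-a+c(b+c+1)}\cdot G_{b,\alpha-a-c}(\xi')\,F(sx),
\end{equation}
where $\xi'\in\Z^b$ is the middle block of $\xi$, and
\[
 G_{b,\nu}(\xi')=p^{-b}\sum_{u\in\Z^b/p\Z^b}\
 \sum_{\substack{X={}^tX\bmod p\\ \rank X=\nu}}
 e\big(p^{-1}Q(\xi'\eta+u)X\big).
\]

Clearly $G_{b,0}=1$. For $t\in\Z$, the monic quadratic polynomial $\Nm(t\eta+u)$
in $u$ has discriminant $D_0t^2$. It therefore has $1+\chi(t)$ roots modulo $p$,
also for $p=2$. By orthogonality of characters this number is
$G_{1,0}(t)+G_{1,1}(t)$, so
\[
 G_{1,1}(t)=\chi(t).
\]
If $b=2$, then $U=1_2$ and $\xi'={}^t(x,0)$. The matrices $X$ of rank one are the
nonzero multiples of $v\,\tp v$ for $v\in\mathbb P^1(\Z/p\Z)$, and each $v$
contributes $G_{1,1}(v_1x)$. The sum over all $X$ is $p^3$ if $p\mid u_2$ and
$p\mid\Nm(x\eta+u_1)$, and it is $0$ otherwise. Hence
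\[
 G_{2,1}(\xi')=p\chi(x),\qquad
 G_{2,2}(\xi')=p(1+\chi(x))-1-p\chi(x)=p-1 .
\]

It remains to count lattices. Only three types contain more than one, all for
$n=2$. In these types $\Lambda$ corresponds to the first row $U_1=(U_{11},U_{12})$
of $U$, taken as a point of a projective line:
\[
\begin{array}{llll}
 (1,1,0):&\Lambda=\Z p^{-1}U_1+\Z^{(1,2)},&U_1\in\mathbb P^1(\Z/p\Z),
   &s=\gcd(U_{11},p)/p,\\
 (0,1,1):&\Lambda=\Z U_1+p\Z^{(1,2)},&U_1\in\mathbb P^1(\Z/p\Z),
   &s=\gcd(U_{11},p),\\
 (1,0,1):&\Lambda=\Z p^{-1}U_1+p\Z^{(1,2)},&U_1\in\mathbb P^1(\Z/p^2\Z),
   &s=\gcd(U_{11},p^2)/p.
\end{array}
\]
The numbers of lattices with $s=p^{-1},1,p$ are thus $(p,1,0)$, $(0,p,1)$ and
$(p^2,p-1,1)$, respectively. In the first two types $\xi'$ is $xU_{21}$ and
$xU_{11}$, respectively. If $s=1$, this entry of $U$ is prime to $p$, and
$\chi(\xi')=\chi(x)$. If $s\ne1$, then $\chi(\xi')F(sx)=0$: for $s=p$ because
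$p\mid U_{11}$, and for $s=p^{-1}$ because $F(x/p)=0$ unless $p\mid x$.

Write $F_-$, $F_0$, $F_+$, $\chi$ for $F(x/p)$, $F(x)$, $F(px)$, $\chi(x)$. For
$n=1$ the three contributions \eqref{eq:contr} add up to
\[
 p^{k-1}F_-+\chi F_0+p^{2-k}F_+=p^{2-k}(SF)(x).
\]
For $n=2$ the next table lists, for each type, the power of $p$ in
\eqref{eq:contr} and the sum of the remaining factor over the lattices of that
type.
\[
\begin{array}{|c||c|c|c|}\hline
 (a,b,c)&\text{power of }p&\alpha=1&\alpha=2\\ \hline\hline
 (2,0,0)&p^{2k-2}&0&F_-\\ \hline
 (1,1,0)&p^{k-1}&pF_-+F_0&\chi F_0\\ \hline
 (1,0,1)&p&0&p^2F_-+(p-1)F_0+F_+\\ \hline
 (0,2,0)&1&p\chi F_0&(p-1)F_0\\ \hline
 (0,1,1)&p^{3-k}&pF_0+F_+&p\chi F_0\\ \hline
 (0,0,2)&p^{6-2k}&0&F_+\\ \hline
\end{array}
\]
For $\alpha=1$, the total multiplied by $p^{k-3}$ is $(p^{2k-4}+p)F_0+(SF)(x)$.
For $\alpha=2$, the total multiplied by $p^{2k-6}$ is
$p^{2k-6}(p^2-1)F_0+(p^{2k-5}+1)(SF)(x)$.
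\end{proof}

\section{Proof of Theorems~\ref{thm:2} and~\ref{thm:3}}

Let $m=|D_0|f^2$. Let $V$ be $V^{(1)}_p$, $V^{(2)}_{1,p}$ or $V^{(2)}_{2,p}$ for
$(n,\alpha)=(1,1)$, $(2,1)$ or $(2,2)$, respectively. By
Proposition~\ref{prop:iota} and \eqref{eq:V},
\[
 (e^{(n)}_{k,m}|V)(\tau,z)=\kappa\,\iota(\psi_f|T_\alpha)(\tau,pfz),
\]
with the constant $\kappa$ of Proposition~\ref{prop:table}.
Proposition~\ref{prop:eis}, Lemma~\ref{lem:comm} and
Proposition~\ref{prop:table} give
\[
 \kappa\,\psi_f|T_\alpha=\EE\big(\kappa\,\Theta(h_f)|T_\alpha\big)
 =\EE\big(\Theta(\beta_0h_f+\beta_1Sh_f)\big).
\]
By Lemma~\ref{lem:sym} and Proposition~\ref{prop:eis}, this equals
\[
 \beta_0\psi_f+\beta_1\big(\psi_{pf}+\chi(f)p^{k-2}\psi_f+p^{2k-3}\psi_{f/p}\big).
\]
Apply $\iota$ and evaluate at $(\tau,pfz)$. By \eqref{eq:iota}, the functions
$\psi_{pf}$, $\psi_f$, $\psi_{f/p}$ become $e^{(n)}_{k,mp^2}(\tau,z)$,
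$e^{(n)}_{k,m}(\tau,pz)$, $e^{(n)}_{k,m/p^2}(\tau,p^2z)$. Since
$\chi(f)=\big(\frac{-m}p\big)$, we arrive at
\[
 (e^{(n)}_{k,m}|V)(\tau,z)
 =\beta_0\,e^{(n)}_{k,m}(\tau,pz)+\beta_1\,(e^{(n)}_{k,m}|S^{(n)}_p)(\tau,z).
\]
The three pairs $(\beta_0,\beta_1)$ of Proposition~\ref{prop:table} give the three
identities of Theorems~\ref{thm:2} and~\ref{thm:3}. \qed

\end{document}
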